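# Velocity roughness controls the quenched current fluctuations of active particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For run and tumble particles (RTPs) on a line, freezing both the initial positions and the initial velocities lowers the short-time variance of the integrated current from $t$ to $t^2$. We determine when this law holds for Markovian self-propulsion in any dimension. For reversible velocity dynamics it holds if and only if the velocity has finite, nonzero mean total variation. The variance is of order $t^{1+H}$ exactly when the mean absolute velocity increment is of order $t^H$. For velocities that jump or diffuse, reversibly or not, we obtain the leading term of every even cumulant. Active Brownian particles follow $t^{3/2}$ rather than $t^2$. For RTPs in any dimension we derive an exact relation between the two quenched-density variances, and we solve the planar model at all times for all four disorder averages. Finally, we prove that smooth pair forces leave the leading short-time variance unchanged at any density, with an error bound uniform in the system size.

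---

*Introduction:* The fluctuations of the number $Q$ of particles that cross a point in time $t$ depend on how the system was prepared. For diffusing particles, annealed and quenched initial positions both give a variance proportional to $\sqrt t$, with different amplitudes [1]. Banerjee *et al.* extended this comparison to RTPs [2]. Jose, Rosso and Ramola then observed that the initial velocities, or magnetization, can be quenched separately [3]. They computed the variance for the four resulting ensembles of one-dimensional RTPs. It starts as $t^2$ when both fields are quenched, and as $t$ otherwise. They expected their asymptotic results to extend to active Brownian particles (ABPs), to higher dimensions, and to interacting particles at low density.

Later work has proceeded model by model, in one dimension. Polarized initial states and finite intervals were treated in Refs. [4,5]. Jangid *et al.* solved the Gaussian case of active Ornstein–Uhlenbeck particles, where the fully quenched variance grows as $t^{3/2}$ [6]. Macroscopic fluctuation theories now give the generating functions and optimal histories of both models [7,8]. For interacting particles, a $t^2$ regime was found in the hydrodynamics of an active lattice gas [9]. Touzo, Le Doussal and Schehr treated pair forces by linearizing the Dean–Kawasaki equation and by first-order perturbation theory [8]. They found that interactions drop out of the *annealed* variance at short times. To our knowledge, there is no general criterion for the short-time exponent, no all-time solution for RTPs above one dimension, and no non-perturbative microscopic result for the fully quenched ensemble with pair forces.

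This Letter supplies all three. We express the fully quenched variance through the distance between two replicas of one particle. For reversible dynamics, this distance is the second difference of a single trajectory, so the exponent measures how rough the velocity is. All results are analytical, and the longer proofs are in the Supplemental Material (SM).

*Microscopic model:* We consider particles in $d$ dimensions that move according to

$$\frac{d\mathbf x_i}{dt}=\mathbf u(\omega_i(t)).\tag{1}$$

The internal states $\omega_i$ are independent copies of a stationary Markov process with one-time law $\Pi$. The state space is Polish, the paths are right-continuous with left limits, and $\mathbf u$ is continuous. We write $V_t$ for the first component of $\mathbf u(\omega_t)$ and $X_t=\int_0^tV_s\,ds$ for the corresponding displacement. We assume that $\mathbb E|V_0|<\infty$, and that the stationary dynamics has a symmetry $\omega\to\omega^*$ that reverses $V$. The symbol $\mathbb E_\omega$ denotes an average at fixed initial state.

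For an RTP, the velocity is redrawn from $\Pi$ at rate $\alpha$. The model of Ref. [3], with reversals at rate $\gamma$, has $\alpha=2\gamma$. For an ABP, $\mathbf u=v\mathbf n$, where the unit vector $\mathbf n$ diffuses with coefficient $D_r$.

Initially the particles fill the half-space $x^1<0$ uniformly with density $\rho$, and their states are drawn from $\Pi$. The current $Q$ is the net number that have crossed the plane $x^1=0$ by time $t$. Its cumulants are given per unit area.

We use the notation of Ref. [3], in which the first index refers to positions and the second to internal states. For $\sigma^2_{q,q}$, the variance is computed at fixed initial positions and states and is then averaged over both. For $\sigma^2_{q,a}$, only the positions are fixed. We denote the fully quenched cumulants by $C_n$, so that $C_2=\sigma^2_{q,q}$. If both half-spaces are occupied, all formulas for even cumulants hold with $\rho=\rho_L+\rho_R$.

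*Summary of the main results:* We write $f\asymp g$ if $f/g$ stays between two positive constants as $t\to0$.

**(i) Criterion for the $t^2$ law.** Suppose that the internal dynamics satisfies detailed balance, and define

$$M(t)=\mathbb E|V_t-V_0|,\qquad A=\sup_{t>0}\frac{M(t)}{t}\in[0,\infty].\tag{2}$$

The constant $A$ is the mean total variation of the velocity per unit time. Then

$$\lim_{t\to0}\frac{\sigma^2_{q,q}}{t^2}=\sup_{t>0}\frac{\sigma^2_{q,q}}{t^2}=\frac{\rho A}{4}.\tag{3}$$

Unless the velocity is constant in time, $A>0$. Hence $t^2$ is the strongest possible suppression, and it is attained exactly when $A<\infty$. A nonconstant velocity with continuous paths always has $A=\infty$. More generally, for $g(t)=t^H|\ln t|^\beta$ with $H>0$,

$$\sigma^2_{q,q}\asymp t\,g(t)\quad\Longleftrightarrow\quad M(t)\asymp g(t).\tag{4}$$

For example, a planar swimmer whose angle performs a symmetric Lévy flight of index $\zeta$ has

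$$\sigma^2_{q,q}\asymp\begin{cases}t^2,&0<\zeta<1,\\ t^2|\ln t|,&\zeta=1,\\ t^{1+1/\zeta},&1<\zeta\le2.\end{cases}\tag{5}$$

Every exponent between $3/2$ and $2$ therefore occurs.

**(ii) Amplitudes of all even cumulants.** Now drop detailed balance, and suppose instead that

$$V_t=V_0+\int_0^tb(\omega_s)\,ds+\int_0^t\boldsymbol\chi(\omega_s)\cdot d\mathbf W_s+\sum_{0<s\le t}\delta V_s .\tag{6}$$

Here $b\in L^1(\Pi)$, $\boldsymbol\chi\in L^2(\Pi)$, and $\mathbf W$ is a standard Brownian motion independent of $\omega_0$. The jumps $\delta V_s$ occur at a bounded rate, and the mean sum $A_J$ of their moduli per unit time is finite. Then, for every even $n\ge2$,

$$C_n=\begin{cases}\dfrac{\rho\,s_n}{2\sqrt3}\;\mathbb E|\boldsymbol\chi|\;t^{3/2}+o(t^{3/2}),&\boldsymbol\chi\not\equiv0,\\[3mm] \dfrac{\rho A_J}{4}\,t^2+o(t^2),&\boldsymbol\chi\equiv0.\end{cases}\tag{7}$$

The universal numbers $s_n$ are defined below, and $s_2=1/\sqrt\pi$. The drift $b$, and hence any chirality, does not enter. For ABPs in $d\ge2$ this gives

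$$\sigma^2_{q,q}\simeq\rho v\,\frac{\Gamma(\frac d2)^2}{\Gamma(\frac{d-1}2)\Gamma(\frac{d+1}2)}\sqrt{\frac{D_r}{6\pi}}\;t^{3/2}.\tag{8}$$

Quenching thus suppresses the fluctuations of ABPs, as anticipated in Ref. [3], but not with the RTP exponent. For isotropic RTPs of speed $v$, the ratio $\sigma^2_{q,q}/(\rho v\alpha t^2)$ tends to $1/4$, $2/\pi^2$ and $1/6$ in $d=1,2,3$.

**(iii) RTPs at all times.** In any dimension and for any velocity distribution,

$$\frac{d\sigma^2_{q,q}}{dt}=2\alpha\left(\sigma^2_{q,a}-\sigma^2_{q,q}\right).\tag{9}$$

For isotropic planar RTPs of speed $v$, with $\tau=\alpha t$,

$$\begin{aligned}\sigma^2_{a,a}=\sigma^2_{a,q}&=\frac{\rho v}{2\alpha}\,\tau e^{-\tau}B(\tau),\\ \sigma^2_{q,a}&=\frac{\rho v}{4\alpha}\,e^{-2\tau}\,\Xi'(\tau),\\ \sigma^2_{q,q}&=\frac{\rho v}{2\alpha}\,e^{-2\tau}\,\Xi(\tau),\end{aligned}\tag{10}$$

where

$$B(y)=\frac2\pi+I_1(y)+\mathbf L_1(y),\qquad \Xi(\tau)=\tau^2\int_0^{\pi/2}\!d\theta\,\sin\theta\,B(\tau\sin\theta)^2.\tag{11}$$

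Here $I_1$ and $\mathbf L_1$ are the modified Bessel and Struve functions. With $D_{\rm eff}=v^2/(2\alpha)$, the limits are

$$\left(\sigma^2_{a,a},\,\sigma^2_{q,a},\,\sigma^2_{q,q}\right)\simeq\begin{cases}\rho vt\left(\frac1\pi,\ \frac2{\pi^2},\ \frac{2\alpha t}{\pi^2}\right),&t\to0,\\[2mm] \rho\sqrt{\frac{D_{\rm eff}t}{\pi}}\left(1,\ \frac1{\sqrt2},\ \frac1{\sqrt2}\right),&t\to\infty.\end{cases}\tag{12}$$

**(iv) Interactions at any density.** Consider $N$ isotropic particles of bounded speed in a periodic box of side $L$. Add to Eq. (1) a pair force $\mathbf f(\mathbf r)=-\mathbf f(-\mathbf r)$, summed over periodic images. Start from any configuration whose separations, images included, are at least $\ell$, and place the counting plane uniformly at random.

Suppose that $\mathbf f$ is Lipschitz for $r\ge\ell/2$, with $|\mathbf f|$ and $|\nabla\mathbf f|^{1/2}$ bounded there by a multiple of $r^{-d-\epsilon}$ for some $\epsilon>0$. Then there are constants $\kappa$ and $t_*>0$, independent of $N$, $L$ and the configuration, such that

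$$\left|\sigma^{\rm int}_{q,q}-\sigma_{q,q}\right|\le8\kappa\sqrt{d\,t}\;\sigma_{q,q}\qquad(t\le t_*).\tag{13}$$

Here $\sigma_{q,q}$ is the non-interacting standard deviation for $\rho_L=\rho_R=N/L^d$. The hypotheses cover Lennard-Jones and Weeks–Chandler–Andersen forces in $d\le3$, up to close packing. The short-time variances in (i)–(iii) therefore keep both their exponents and their amplitudes.

*Replica representation:* We start from the independent-particle formalism of Refs. [1–3]. A particle that starts in state $\omega$ at distance $z$ from the plane contributes a Bernoulli variable to $Q$, with parameter $U_\omega(z)=\mathbb P_\omega(X_t>z)$. Its cumulants are the polynomials $c_1(U)=U$ and $c_{n+1}=U(1-U)c_n'$. For even $n$ they obey $c_n(1-U)=c_n(U)$ and $c_n(U)=U+O(U^2)$.

Cumulants of independent variables add, and $U_{\omega^*}(z)=1-U_\omega(-z)$ for almost every $z$. For even $n$, therefore,

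$$C_n=\rho\int\Pi(d\omega)\int_0^\infty\!dz\,c_n(U_\omega(z))=\frac\rho2\int\Pi(d\omega)\int_{-\infty}^{\infty}\!dz\,c_n(U_\omega(z)).\tag{14}$$

Particles starting on the right contribute the integral over $z<0$, which explains the rule $\rho=\rho_L+\rho_R$.

For $n=2$, the last integral is $\frac12\mathbb E_\omega|X_t-X_t'|$, where $X'$ is an independent replica with the *same* initial state. This is the classical identity for Gini's mean difference. The same argument with independently drawn initial states gives $\sigma^2_{q,a}$. Thus

$$\sigma^2_{q,q}=\frac\rho4\Delta(t),\qquad\sigma^2_{q,a}=\frac\rho4\Delta_0(t),\tag{15}$$

where $\Delta$ and $\Delta_0$ denote $\mathbb E|X_t-X'_t|$ for shared and independent initial states, respectively. With annealed positions, the current from the step is Poissonian [2,3,6], and $\sigma^2_{a,a}=\sigma^2_{a,q}=\frac\rho2\mathbb E|X_t|$. Since $X_t/t\to V_0$ in mean, these last three variances always start linearly when $V_0\not\equiv0$.

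Next, set $\psi_t(\omega)=\mathbb E_\omega e^{ikX_t}$, $\varphi_t=\int\psi_t\,d\Pi$ and $S_t=\int|\psi_t|^2d\Pi$. The identity $|x|=\frac2\pi\int_0^\infty dk\,(1-\cos kx)/k^2$ gives

$$\Delta(t)=\frac2\pi\int_0^\infty\frac{1-S_t}{k^2}\,dk,\qquad\Delta_0(t)=\frac2\pi\int_0^\infty\frac{1-|\varphi_t|^2}{k^2}\,dk.\tag{16}$$

By the Markov property, $\psi_{s+t}(\omega)=\mathbb E_\omega[e^{ikX_s}\psi_t(\omega_s)]$. Jensen's inequality and stationarity then give $S_{s+t}\le S_t$. Hence $\Delta$ is nondecreasing for every model. It is also continuous, because $|\Delta(t+s)-\Delta(t)|\le2s\,\mathbb E|V_0|$.

*Reversible velocity dynamics:* Extend the stationary trajectory to negative times, with $X_{-t}=-\int_{-t}^0V_s\,ds$. Given $\omega_0$, the past and the future are independent. Under detailed balance, the reversed past also has the same law as the future. It can therefore serve as the replica, and

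$$\Delta(t)=\mathbb E\left|X_t-2X_0+X_{-t}\right|.\tag{17}$$

For the telegraph process, this average also appears in the theory of spin echoes [10]. Equation (17) allows us to adapt classical arguments on moduli of smoothness, in particular Marchaud's inequality [11]. We claim that

$$\Delta(t)\ \le\ t\,M(t)\ \le\ \sum_{j\ge1}2^j\Delta(2^{-j}t).\tag{18}$$

The first inequality holds because the second difference equals $\int_0^t(V_s-V_{s-t})\,ds$.

For the second, let $\bar V_h=X_h/h$. Stationarity gives $\mathbb E|\bar V_h-\bar V_{2h}|=\Delta(h)/(2h)$, and $\bar V_h\to V_0$ in mean as $h\to0$. Summing over $h=t/2,t/4,\dots$ yields

$$\mathbb E|V_0-\bar V_t|\le\frac1{2t}\sum_{j\ge1}2^j\Delta(2^{-j}t).$$

Averaging over windows that end at time $t$ gives the same bound for $\mathbb E|V_t-\bar V_t|$. Adding the two bounds proves Eq. (18).

Let $T$ denote the shift by $h$. Since $(T^n-1)^2=(1+T+\dots+T^{n-1})^2(T-1)^2$, a second difference of step $nh$ is a sum of $n^2$ second differences of step $h$. Hence $\Delta(nh)\le n^2\Delta(h)$. Taking $n=\lfloor t/h\rfloor$ and $h\to0$ gives

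$$\frac{\Delta(t)}{t^2}\le\liminf_{h\to0}\frac{\Delta(h)}{h^2}.$$

Thus $\Delta(t)/t^2$ converges to its supremum $A'$ as $t\to0$. The first inequality in Eq. (18) gives $A'\le A$. The second gives $tM(t)\le A't^2\sum_{j\ge1}2^{-j}$, so $A\le A'$. This proves Eq. (3). The remaining statements in (i) are proved in SM Sec. I.

*Jumps and diffusion of the velocity:* The last integral in Eq. (14) is unchanged when $X_t$ is shifted by a function of $\omega_0$. Quenching the internal state therefore removes the ballistic displacement and the initial acceleration. What remains is an integrated Brownian motion of size $t^{3/2}$ or, if $\boldsymbol\chi\equiv0$, a displacement of size $t$ that occurs with probability of order $t$. SM Sec. II bounds the errors and proves Eq. (7), with

$$s_n=\int_{-\infty}^\infty c_n(\Phi(z))\,dz,$$

where $\Phi$ is the standard normal distribution function. These are the numbers that appear for quenched Brownian particles [1].

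For an ABP, $|\boldsymbol\chi|=v\sqrt{2D_r(1-n_1^2)}$, and $n_1$ has density proportional to $(1-n_1^2)^{(d-3)/2}$. Averaging gives Eq. (8). The underlying $t^{3/2}$ transverse spread of a single ABP is known [12]. For constant $\boldsymbol\chi$, Eq. (7) reproduces the Ornstein–Uhlenbeck amplitude of Refs. [6,7].

For an RTP, $A_J$ is $\alpha$ times the mean distance between two independent values of $V_0$. This distance is $v$, $8v/\pi^2$ and $2v/3$ in $d=1,2,3$. The first value recovers $\rho v\gamma t^2/2$, as in Ref. [3].

*Run and tumble particles:* The backward equation is $\partial_t\psi_t=(iku-\alpha)\psi_t+\alpha\varphi_t$, where $u$ is the first component of $\mathbf u$. The streaming term cancels in $\partial_t|\psi_t|^2$. Averaging over $\Pi$ leaves the closed equation

$$\partial_tS_t=-2\alpha\left(S_t-|\varphi_t|^2\right).$$

Solving it with $S_0=1$ and inserting the result in Eq. (16) gives

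$$\sigma^2_{q,q}(t)=2\alpha\int_0^tds\;e^{-2\alpha(t-s)}\,\sigma^2_{q,a}(s),\tag{19}$$

which is equivalent to Eq. (9). The two variances computed separately in Ref. [3] provide a check. Their Laplace transforms are

$$\tilde\sigma^2_{q,a}=\frac{\rho v\sqrt{s+4\gamma}}{4s^{3/2}(s+2\gamma)},\qquad\tilde\sigma^2_{q,q}=\frac{\rho v\gamma}{s^{3/2}(s+2\gamma)\sqrt{s+4\gamma}},$$

and their ratio is $4\gamma/(s+4\gamma)$, as Eq. (19) requires.

Equations (16) and (19) determine both variances from the ordinary scattering function $\varphi_t$ in any dimension. SM Sec. III evaluates the integrals for $d=2$ and obtains Eq. (10).

*Interacting particles:* The two replicas of a particle now also feel different forces. The force difference is proportional to the separations between replicas, so it alters those separations only by a relative amount of order $t$. The difficulty is that the particles become correlated, while $Q$ sums over a plane of arbitrarily large area.

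In SM Sec. IV we compare $Q$ with a current in which the force on each particle is replaced by its mean at fixed initial state. That current has exactly the non-interacting variance. The Efron–Stein inequality [13] controls the difference uniformly in the area and yields Eq. (13). The same argument shows that $\sigma^2_{q,a}$ keeps its linear growth, so the two ensembles still have different exponents.

*Discussion:* The short-time exponent of the fully quenched current is set by the roughness of the single-particle velocity. For the models considered here, dimension affects only the amplitude, and smooth pair forces affect neither. RTPs and ABPs can have identical velocity autocorrelations, yet their quenched variances start as $t^2$ and $t^{3/2}$. The current therefore distinguishes reorientation mechanisms that the mean squared displacement cannot.

For independent particles, weak thermal noise leaves these laws visible at intermediate times. A diffusivity $D$ adds an independent centered Gaussian to $X_t-X'_t$. By Jensen's inequality and the triangle inequality, the variance then lies between the maximum and the sum of the athermal $\sigma^2_{q,q}$ and $\rho\sqrt{Dt/2\pi}$.

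Some questions remain open. For three-dimensional RTPs we have Eqs. (16) and (19), but no closed form like Eq. (10). The bound (13) concerns the variance at times shorter than the microscopic interaction time. It does not describe the later hydrodynamic regimes of Refs. [8,9], aligning torques, or hard particles that start in contact.

---

# Supplemental Material

This supplement completes the proofs of results (i)–(iv). Throughout, we use the following continuity property. If $f\in L^p(\Pi)$ with $1\le p<\infty$, then

$$\mathbb E|f(\omega_t)-f(\omega_0)|^p\to0\qquad(t\to0).\tag{S1}$$

For bounded continuous $f$, this follows from right-continuity of the paths. Such functions are dense in $L^p(\Pi)$, and stationarity makes the approximation uniform in $t$.

## I. Reversible dynamics

### A. Total variation

The function $M$ is subadditive and, by Eq. (S1), continuous. Taking $n=\lfloor t/h\rfloor$ in $M(nh)\le nM(h)$ shows that $M(h)/h\to A$ as $h\to0$.

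The sum of absolute increments of $V$ over the $j$th dyadic partition of $[0,1]$ has mean $2^jM(2^{-j})$. These sums increase to the total variation of the right-continuous path. By monotone convergence, its mean is $A$. In particular, $A=0$ only if $V$ is constant in time.

Suppose now that $V$ has continuous paths and $A<\infty$. Let $\hat V$ be $V$ clipped to a bounded interval, and put $q(t)=\mathbb E(\hat V_t-\hat V_0)^2$. Given $\omega_0$, the variables $\hat V_t$ and $\hat V_{-t}$ are independent and identically distributed. Hence

$$q(2t)=2\,\mathbb E\,{\rm Var}(\hat V_t\mid\omega_0)\le2q(t).$$

It follows that $q(t)\le2^jq(2^{-j}t)$. The right side is the mean sum of squared increments over a dyadic partition of $[0,t]$. That sum is at most the largest increment times the total variation, so its mean tends to zero by dominated convergence. Thus $q\equiv0$ for every clipping interval, and $V$ is constant in time.

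### B. Proof of Eq. (4)

There is a constant $C$ such that $g(2^{-j}t)\le C\,2^{-jH/2}g(t)$ for all $j\ge0$ and all small $t$.

Suppose that $\Delta\asymp tg$. The first inequality in Eq. (18) bounds $M$ from below by a multiple of $g$. The second bounds it from above by a multiple of $\sum_jg(2^{-j}t)$, and hence of $g(t)$.

Conversely, suppose that $M\asymp g$. Then $\Delta\le tM$ gives the upper bound on $\Delta$. For the lower bound, split the sum in Eq. (18) at $j=J$. Use monotonicity of $\Delta$ for $j\le J$ and $\Delta(h)\le hM(h)$ for $j>J$. This gives

$$tM(t)\le2^{J+1}\Delta(t)+C'\,2^{-JH/2}\,t\,g(t).$$

For a sufficiently large fixed $J$, the last term is at most $tM(t)/2$. Hence $\Delta(t)\ge2^{-J-2}\,tM(t)$.

### C. Planar reorientation

Let $V_t=v\cos\theta_t$, where $\theta_0$ is uniform. Let $\vartheta=\theta_t-\theta_0$ be a symmetric Lévy process with $\mathbb E e^{in\vartheta}=e^{-\lambda_nt}$. This dynamics is reversible. Averaging over $\theta_0$ gives $M=(4v/\pi)\,\mathbb E|\sin(\vartheta/2)|$. The Fourier series

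$$|\sin(\vartheta/2)|=\frac4\pi\sum_{n\ge1}\frac{1-\cos n\vartheta}{4n^2-1}$$

then yields

$$M(t)=\frac{16v}{\pi^2}\sum_{n\ge1}\frac{1-e^{-\lambda_nt}}{4n^2-1},\qquad A=\frac{16v}{\pi^2}\sum_{n\ge1}\frac{\lambda_n}{4n^2-1}.\tag{S2}$$

The $t^2$ law therefore holds exactly when $0<\sum_n\lambda_n/n^2<\infty$. For $\lambda_n\propto n^\zeta$, split the first sum at $n=t^{-1/\zeta}$. This gives $M\asymp t$, $t|\ln t|$ and $t^{1/\zeta}$ for $\zeta<1$, $\zeta=1$ and $\zeta>1$, respectively. Equation (5) now follows from Eq. (4).

## II. Short-time cumulants

For an integrable random variable $Y$ and even $n$, define

$$G_n[Y]=\int_{-\infty}^\infty dz\,c_n(\mathbb P(Y>z)).$$

This functional is invariant under shifts of $Y$, and $G_n[\lambda Y]=\lambda G_n[Y]$ for $\lambda\ge0$. For any two variables on the same probability space,

$$|G_n[Y]-G_n[\tilde Y]|\le\max_{[0,1]}|c_n'|\;\,\mathbb E|Y-\tilde Y|.\tag{S3}$$

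Indeed, $\int dz\,|\mathbb 1_{Y>z}-\mathbb 1_{\tilde Y>z}|=|Y-\tilde Y|$. By Eq. (14), $C_n$ is $\rho/2$ times the $\Pi$-average of $G_n[X_t]$, evaluated at fixed $\omega_0$. Errors in $X_t$ that are small in mean therefore produce equally small errors in $C_n$.

Integrating Eq. (6) gives

$$X_t=V_0t+\tfrac12b(\omega_0)t^2+\int_0^t(t-s)[b(\omega_s)-b(\omega_0)]\,ds+\int_0^t(t-s)\,\boldsymbol\chi(\omega_s)\cdot d\mathbf W_s+Z,$$

where $Z=\sum_{0<s\le t}(t-s)\,\delta V_s$. The first two terms are fixed by $\omega_0$ and drop out of $G_n$. The third is $o(t^2)$ in mean, by Eq. (S1). By stationarity, $\mathbb E|Z|\le A_Jt^2/2$.

### A. Diffusing velocity

Replacing $\boldsymbol\chi(\omega_s)$ by $\boldsymbol\chi(\omega_0)$ changes the stochastic integral by $o(t^{3/2})$ in mean. This follows from the Itô isometry and Eq. (S1). Given $\omega_0$, the resulting integral is Gaussian with variance $|\boldsymbol\chi(\omega_0)|^2t^3/3$. Its value of $G_n$ is $s_n|\boldsymbol\chi(\omega_0)|\,t^{3/2}/\sqrt3$. Equation (S3) then gives the first line of Eq. (7).

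### B. Jumping velocity

If $\boldsymbol\chi\equiv0$, only $Z$ contributes at order $t^2$. Let $\Lambda$ bound the jump rate, so that $\mathbb P_\omega(Z\ne0)\le\Lambda t$.

For $z>0$, the probability $U=\mathbb P_\omega(Z>z)$ is at most $\Lambda t$, and $c_n(U)=U[1+O(t)]$. For $z<0$ we have $1-U\le\Lambda t$, and $c_n(U)=(1-U)[1+O(t)]$. Integrating over $z$ gives, uniformly in $\omega$,

$$G_n[Z]=[1+O(t)]\;\mathbb E_\omega|Z|.$$

It remains to bound $\mathbb E|Z|$ from below. In the two-sided stationary process, call a jump isolated if no other jump occurs within time $t$ of it. An isolated jump in $(0,t]$ is the only jump in that interval, so

$$|Z|\ge\sum_{\substack{0<s\le t\\ \text{isolated}}}(t-s)\,|\delta V_s|.$$

The right side has mean $A_J^{(t)}t^2/2$, where $A_J^{(t)}$ is the mean sum of the moduli of isolated jumps per unit time. Jump times are locally finite, so $A_J^{(t)}\uparrow A_J$ as $t\downarrow0$. Thus $\mathbb E|Z|=A_Jt^2/2+o(t^2)$, which proves the second line of Eq. (7).

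## III. Exact variances for planar RTPs

The Laplace transform of $\varphi_t$ is $[\sqrt{(s+\alpha)^2+k^2v^2}-\alpha]^{-1}$. Expanding in the number of tumbles gives the known representation [14]

$$\varphi_t=e^{-\tau}\sum_{n\ge0}\frac{\tau^n}{n!}\,j_{n/2}(kvt),\qquad j_\nu(q)=\Gamma(\nu+1)\left(\frac2q\right)^{\nu}J_\nu(q).\tag{S4}$$

The function $j_\nu$ is the characteristic function of the density proportional to $(1-x^2)^{\nu-1/2}$ on $[-1,1]$. The mean of $|x|$ under this density is $a_\nu=\Gamma(\nu+1)/[\sqrt\pi\,\Gamma(\nu+\frac32)]$. By the duplication formula,

$$\sum_{n\ge0}\frac{a_{n/2}\,y^n}{n!}=\sum_{n\ge0}\frac{(y/2)^n}{\Gamma(\frac{n+1}2)\Gamma(\frac{n+3}2)}=B(y).\tag{S5}$$

The odd terms sum to $I_1(y)$ and the even terms to $2/\pi+\mathbf L_1(y)$. Hence $\mathbb E|X_t|=vt\,e^{-\tau}B(\tau)$, which is the first line of Eq. (10).

Substituting Eq. (S4) into Eq. (16) gives a series of nonnegative terms,

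$$\Delta_0=vt\,e^{-2\tau}\sum_{n,m\ge0}\frac{\tau^{n+m}}{n!\,m!}\,w_{n/2,\,m/2},\qquad w_{\mu,\nu}=\frac2\pi\int_0^\infty\frac{1-j_\mu(q)j_\nu(q)}{q^2}\,dq.\tag{S6}$$

We integrate by parts and use $j_\nu'=-q\,j_{\nu+1}/[2(\nu+1)]$. This gives

$$w_{\mu,\nu}=\frac1{\pi(\mu+1)}\int_0^\infty j_{\mu+1}\,j_\nu\,dq+(\mu\leftrightarrow\nu).$$

The Weber–Schafheitlin integral [15] states, for $\mu,\nu\ge0$ with $\mu+\nu>0$, that

$$\int_0^\infty j_\mu\,j_\nu\,dq=\frac{\sqrt\pi\;\Gamma(\mu+1)\Gamma(\nu+1)\Gamma(\mu+\nu)}{\Gamma(\mu+\frac12)\Gamma(\nu+\frac12)\Gamma(\mu+\nu+\frac12)}.$$

The two terms of $w_{\mu,\nu}$ then share a common factor, multiplied by $\nu+\frac12$ and $\mu+\frac12$, respectively. Their sum is

$$w_{\mu,\nu}=\sqrt\pi\,a_\mu a_\nu\,\frac{\Gamma(\mu+\nu+2)}{\Gamma(\mu+\nu+\frac32)}=a_\mu a_\nu\,(2\mu+2\nu+2)\int_0^{\pi/2}\sin^{2\mu+2\nu+1}\theta\,d\theta.\tag{S7}$$

As checks, $w_{0,0}=8/\pi^2$ and $w_{1/2,1/2}=2/3$ are the mean differences of the arcsine and uniform laws.

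In Eq. (S6), we now write $(n+m+2)\,\tau^{n+m+1}=\partial_\tau\tau^{n+m+2}$. The double sum factorizes under the $\theta$ integral, and Eq. (S5) gives

$$\Delta_0=\frac v\alpha\,e^{-2\tau}\,\Xi'(\tau).$$

This is the second line of Eq. (10). Inserting it into Eq. (19) makes the integrand a total derivative, which gives the third line.

The short-time limits in Eq. (12) follow from $B(0)=2/\pi$. At large argument, $B(y)\simeq B'(y)\simeq e^y\sqrt{2/(\pi y)}$. Laplace's method at $\theta=\pi/2$ then gives $\Xi\simeq\Xi'/2\simeq e^{2\tau}\sqrt{\tau/\pi}$, and hence the long-time limits.

## IV. Pair interactions

### A. Constants

We use unwrapped coordinates and let $\mathbf f$ include the sum over periodic images. The dynamics is

$$\dot{\mathbf x}_i=\mathbf u(\omega_i)+\sum_{k\ne i}\mathbf f(\mathbf x_i-\mathbf x_k),\qquad|\mathbf u|\le v.$$

Let $\mathcal B_{ik}$ be the ball of radius $\ell/2$ around the initial separation of particles $i$ and $k$. Let $K_{ik}=K_{ki}$ be the Lipschitz constant of $\mathbf f$ on that ball. Choose $F$ and $\kappa$ such that, for every $i$,

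$$\sum_{k\ne i}\sup_{\mathcal B_{ik}}|\mathbf f|\le F,\qquad\sum_{k\ne i}\sqrt{K_{ik}}\le\kappa.$$

The particles and their images form an $\ell$-separated set. Sums of $r^{-d-\epsilon}$ over such a set are uniformly bounded. Thus $F$ and $\kappa$ can be chosen independently of $N$, $L$ and the configuration. Note also that $\sum_kK_{ik}\le\kappa^2$ and $\ell\le L$. We set

$$t_*=\min\left\{\frac{\ell}{4(v+F)},\ \frac1{16\kappa^2}\right\}.$$

As long as every particle is within $\ell/4$ of its starting point, all speeds are at most $v+F$. For $t\le t_*$, therefore, no particle leaves this neighborhood, and every separation stays in its ball $\mathcal B_{ik}$. We fix such a $t$ from now on.

### B. Response to a change of history

Write $\mathbf x_i(s)=\mathbf x_i(0)+\mathbf X_i(s)+\mathbf Y_i(s)$, where $\mathbf X_i$ is the integrated propulsion and $\mathbf Y_i$ is the integrated force. For two histories with the same initial positions, distinguished by a tilde, define

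$$\eta_i=\frac1t\int_0^t|\mathbf x_i-\tilde{\mathbf x}_i|\,ds,\qquad\xi_i=\frac1t\int_0^t|\mathbf X_i-\tilde{\mathbf X}_i|\,ds,\qquad e_i=t\sum_{k\ne i}K_{ik}(\eta_i+\eta_k).$$

The Lipschitz bounds give

$$|\mathbf Y_i(s)-\tilde{\mathbf Y}_i(s)|\le e_i\quad(s\le t),\qquad\eta_i\le\xi_i+e_i.\tag{S8}$$

To *resample* particle $i$ means to draw an independent history $\omega_i(\cdot)$ from the same initial state. For a resampled particle, isotropy and the monotonicity of $\Delta$ imply

$$\bar\xi:=\mathbb E\,\xi_i\le d\,\Delta(t).\tag{S9}$$

*All particles resampled.* Equation (S8) gives $\max_i\mathbb E\eta_i\le\bar\xi+2\kappa^2t\max_i\mathbb E\eta_i$, and so $\max_i\mathbb E\eta_i\le2\bar\xi$. Let $\mathcal F_0$ denote the initial internal states, and define $r_i=Y_i^1(t)-\mathbb E[Y_i^1(t)\mid\mathcal F_0]$. By Jensen's inequality,

$$\mathbb E|r_i|\le\mathbb E\,e_i\le4\kappa^2t\,\bar\xi.\tag{S10}$$

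*Only particle $j$ resampled.* Now $\xi_i=0$ for $i\ne j$. Subadditivity of the square root, the symmetry of $K$ and Eq. (S8) give

$$\sum_i\sqrt{e_i}\le2\kappa\sqrt t\sum_i\sqrt{\eta_i}\le2\kappa\sqrt t\left(\sqrt{\xi_j}+\sum_i\sqrt{e_i}\right).$$

Since $2\kappa\sqrt t\le1/2$, we conclude that

$$\sum_{i\ne j}|\mathbf x_i(t)-\tilde{\mathbf x}_i(t)|^{1/2}\le\sum_i\sqrt{e_i}\le4\kappa\sqrt{t\,\xi_j}.\tag{S11}$$

### C. Comparison with independent particles

Place the counting plane at $x^1=a$, and set $\Theta_a(y)=\lfloor(y-a)/L\rfloor$. Then

$$Q=\sum_i\left[\Theta_a(x_i^1(t))-\Theta_a(x_i^1(0))\right].$$

We use the norm $\|Z\|^2=\mathbb E\int_0^Lda\,Z^2$. The fully quenched variance per unit area is

$$(\sigma^{\rm int}_{q,q})^2=L^{-d}\,\big\|Q-\mathbb E[Q\mid\mathcal F_0]\big\|^2.$$

We also use the identity

$$\int_0^Lda\,[\Theta_a(y)-\Theta_a(y')]^2=|y-y'|\qquad(|y-y'|\le L).\tag{S12}$$

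All the differences to which we apply it are at most $\ell/2$.

Define $Q^*$ by replacing each final coordinate $x_i^1(t)$ in $Q$ with

$$y_i=x_i^1(t)-r_i=x_i^1(0)+X_i^1(t)+\mathbb E[Y_i^1(t)\mid\mathcal F_0].$$

Given $\mathcal F_0$, the $y_i$ are independent, and each is a fixed shift of a free displacement. Equation (S12) therefore gives

$$\big\|Q^*-\mathbb E[Q^*\mid\mathcal F_0]\big\|^2=\tfrac12N\Delta(t)=L^d\sigma^2_{q,q}.\tag{S13}$$

Let $R=Q-Q^*$. The Efron–Stein inequality [13] states that a square-integrable function of independent variables satisfies

$${\rm Var}\,R\le\tfrac12\sum_j\mathbb E\,(R-R^{(j)})^2,$$

where $R^{(j)}$ is obtained by resampling the $j$th variable. We apply it to the $N$ internal histories at fixed $\mathcal F_0$ and $a$.

Resampling particle $j$ does not change $y_i$ for $i\ne j$. With all positions evaluated at time $t$,

$$R-R^{(j)}=[\Theta_a(x_j^1)-\Theta_a(y_j)]-[\Theta_a(\tilde x_j^1)-\Theta_a(\tilde y_j)]+\sum_{i\ne j}[\Theta_a(x_i^1)-\Theta_a(\tilde x_i^1)].$$

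By Eqs. (S10) and (S12), each of the first two brackets has norm at most $2\kappa\sqrt{t\bar\xi}$. For the last sum, we use the triangle inequality in $L^2(da)$ and then Eqs. (S12) and (S11). Its norm is at most $4\kappa\sqrt{t\bar\xi}$. Hence $\|R-R^{(j)}\|\le8\kappa\sqrt{t\bar\xi}$, and

$$\big\|R-\mathbb E[R\mid\mathcal F_0]\big\|\le8\kappa\sqrt{\tfrac12N\,t\,\bar\xi}.\tag{S14}$$

Combining Eqs. (S9), (S13) and (S14) with the triangle inequality proves Eq. (13).

For annealed internal states, we repeat the argument without conditioning on $\mathcal F_0$, resampling the initial states as well. Then $\Delta_0$ replaces $\Delta$ in Eq. (S13), and $\bar\xi\le vt$ replaces Eq. (S9). This gives

$$|\sigma^{\rm int}_{q,a}-\sigma_{q,a}|\le8\kappa\,t\,\sqrt{\frac{vN}{2L^d}}.$$

Since $\sigma_{q,a}$ is of order $\sqrt t$, the linear growth of $\sigma^2_{q,a}$ and its amplitude are also unchanged.
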